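\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calM}{\mathcal M}
\newcommand{\calL}{\mathcal L}
\newcommand{\calS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\pl}{\partial}
\newcommand{\iy}{\infty}
\newcommand{\sig}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal error bounds for the Atlas model]{On the hydrodynamic limit of the Atlas model: optimal error bounds for arbitrary initial data}
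\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a finite or infinite system of Brownian particles on the line in which the leftmost particle has drift $n$, and let $\mu^n_t$ be its configuration measure, with mass $1/n$ per particle. Atar and Budhiraja identified the limit of $\mu^n$ for initial data of polynomial growth. They proved that the leftmost particle converges when, in addition, the initial density is bounded below and the initial gaps are dominated by i.i.d.\ exponentials. Here it is shown that for every $n$, every $T$ and every admissible initial configuration, the system stays close on $[0,T]$ to the solution of the Stefan problem with the same initial data. In a metric that controls the leftmost particle, the error has mean square at most $C\La/n$ and satisfies a Bernstein inequality. The constant $C$ is absolute, and $\La$ is an explicit length determined by $T$ and the lowest particles. The mean square bound is sharp. It is also shown that the free boundary is $C^\iy$ at positive times for all data, and a necessary and sufficient condition is given for the convergence of $\mu^n$ and of the leftmost particle.
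\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Atlas model and the Stefan problem}

Let $n>0$ and $N\in\N\cup\{\iy\}$. The Atlas model with $N$ particles and drift $n$ is the weak solution of
\begin{equation}\label{atlas}
dX^n_i(t)=n\one_{\{X^n_i(t)=Y^n_0(t)\}}dt+dW_i(t),\qquad X^n_i(0)=x^n_i,\qquad 0\le i<N,
\end{equation}
where $Y^n_0=\min_iX^n_i$ and the $W_i$ are independent standard Brownian motions (BMs), independent of the initial configuration. Initial configurations are always assumed to be {\it admissible}, meaning that
\[
x^n_0\le x^n_1\le\cdots,\qquad \sum_ie^{-\alpha (x^n_i)^2}<\iy\quad\text{for all }\alpha>0.
\]
This is the usual condition for \eqref{atlas} to have a solution that is unique in law \cite{S17}. Put
\[
\mu^n_t=\frac1n\sum_i\delta_{X^n_i(t)},\qquad \beta^n(dx,dt)=\delta_{Y^n_0(t)}(dx)dt.
\]

For a Poisson initial configuration of constant intensity $n\la$ on $\R_+$, Cabezas, Dembo, Sarantsev and Sidoravicius \cite{CDSS} proved that $\mu^n$ converges, and that the limit density $u$ solves the Stefan problem
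\begin{equation}\label{STE}\tag{STE}
\pl_tu=\half\pl_{xx}u\ \ \text{for }x>\sig_t,\qquad u(\sig_t+,t)=2,\qquad \dot\sig_t=-\tfrac14\pl_xu(\sig_t+,t).
\end{equation}
Atar and Budhiraja \cite{AB} treated general limits $\mu_0$ of $\mu^n_0$, for which the boundary need not be monotone. They assume that $\mu_0$ has infinite mass and polynomial growth, and that the variables $\mu^n_0[j,j+1]/(1+j^m)$ have uniform exponential tails. Their Theorem 1.8 states that $(\mu^n,\beta^n)$ then converges to the unique solution of a free boundary problem (FBP) involving measures. Their Theorem 1.9 gives a continuous free boundary $\sig$ when the initial density is bounded below. It also gives $Y^n_0\to\sig$ when, moreover, the initial gaps are dominated by i.i.d.\ exponentials. Both proofs of convergence are qualitative.

Our goal is to replace these limit theorems by an inequality that holds for each $n$ and each initial configuration, with absolute constants and the optimal order of error. The growth, density and gap assumptions are then no longer needed, and one can say exactly when the hydrodynamic limit holds.

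Quantitative results have been available in special settings. Dembo and Tsai \cite{DT} found the fluctuations of the model in equilibrium, where the leftmost particle of the unscaled system fluctuates on the scale $t^{1/4}$. Other stationary profiles are treated in \cite{BBR}. Tang and Tsai \cite{TT} proved a hydrodynamic limit with a small polynomial rate for a variant with absorption, in which all particles start at one point. Concentration inequalities for rank-based systems, without comparison to a PDE, appear in \cite{PS}. We know of no earlier rate for \eqref{atlas} with general initial data.

\subsection{Notation}

Let $\calM$ be the set of nonzero Borel measures $\mu$ on $\R$ with support bounded below and $\int e^{-\alpha x^2}d\mu<\iy$ for all $\alpha>0$. For $\mu\in\calM$ let
\[
U^\mu(x)=\int(x-y)_+\mu(dy),\qquad \xi^\mu(r)=\sup\{x:U^\mu(x)\le r\},\quad r\ge0.
\]
Thus $\xi^\mu(r)$ is the level to which the lowest part of $\mu$ can be raised by a total displacement $r$. The function $\xi^\mu$ is continuous, increasing and concave, and $\xi^\mu(0)=\min\supp\mu$. Define
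\[
d(\mu,\nu)=\sup_{r\ge0}|\xi^\mu(r)-\xi^\nu(r)|\in[0,\iy],\qquad \La_t(\mu)=\sqrt t+\xi^\mu(t)-\xi^\mu(0).
\]
Then
\begin{equation}\label{dshift}
d(\mu,\nu)\le h\quad\text{if and only if}\quad U^\mu(\cdot-h)\le U^\nu\le U^\mu(\cdot+h).
\end{equation}
In particular, $d$ bounds the distance between the left endpoints of the supports. If $\mu$ has mass at least $q$ within distance $\ell$ of its left endpoint, then
\begin{equation}\label{labound}
\La_t(\mu)\le\sqrt t+\ell+t/q.
\end{equation}

As in \cite{AB}, $\calM_*$ is the space of measures that are finite on left half-lines. Its topology is given by the pseudo-metrics $d_{*,R}(\mu,\nu)=\sup|\int f\,d(\mu-\nu)|$, where the supremum is over $f$ supported in $(-\iy,R]$ with $\|f\|_\iy+\|f\|_{\rm Lip}\le1$.

Write $\calL=\pl_t-\half\pl_{xx}$, and let $\calS_t$ be the corresponding semigroup. A continuous function $g$ is subcaloric if $\calL g\le0$ in distributions. The $L^p(\PP)$ norm is $\|\cdot\|_p$, and $A_n=O_\PP(b_n)$ means that $A_n/b_n$ is tight. The constants $C,c>0$ are absolute unless stated otherwise.

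\subsection{The FBP as an obstacle problem}

The FBP in \cite{AB} is posed for the cumulative mass. We integrate once more and consider
\begin{equation}\label{OP}\tag{OP}
\calL U=-\one_{\{U>0\}},\qquad U\ge0,\qquad U(\cdot,0)=U^{\mu_0}.
\end{equation}
This is the oxygen depletion problem of Crank and Gupta \cite{CG}; see also \cite{CFW}. A reformulation as a variational inequality was suggested, for the model with absorption, in \cite{TT}.

\begin{definition}
Given $\mu_0\in\calM$, a solution to \eqref{OP} is a continuous function $U$ on $\R\times\R_+$ that satisfies \eqref{OP}, with the equation holding in distributions for $t>0$, and such that $e^{-\alpha x^2}U$ is bounded on $\R\times[0,T]$ for all $\alpha,T>0$.
\end{definition}

\subsection{Main results}

The first result describes the deterministic evolution.

\begin{theorem}\label{th1}
Let $\mu_0\in\calM$.

(a) There is a unique solution $U$ to \eqref{OP}. It has the form $U(\cdot,t)=U^{\mu_t}$ with $\mu_t\in\calM$. The maps $\Phi_t:\mu_0\mapsto\mu_t$ form a semigroup, and $d(\Phi_t\mu,\Phi_t\nu)\le d(\mu,\nu)$.

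(b) The path $\sig_t=\min\supp\mu_t$ is continuous on $[0,\iy)$ and $C^\iy$ on $(0,\iy)$. For $t>0$, $\mu_t$ has a density $u(\cdot,t)$. The function $u$ is $C^\iy$ on $\{x\ge\sig_t,\,t>0\}$, and \eqref{STE} holds classically.
\end{theorem}

The pair $v=\pl_xU$, $\beta(dx,dt)=\delta_{\sig_t}(dx)dt$ satisfies $\calL v=-\beta$ and $\int v\,d\beta=0$. Hence, for the data considered in \cite{AB}, it is the solution given by Theorem 1.8(a) there.

The second result is the main one.

\begin{theorem}\label{th2}
There are absolute constants $C,c>0$ with the following property. Let $n,T>0$, let the initial configuration be deterministic, finite or infinite, and put
\[
D^n_T=\sup_{t\le T}d(\mu^n_t,\Phi_t\mu^n_0),\qquad \La=\La_T(\mu^n_0).
\]
Then
\begin{gather}
\E[(D^n_T)^2]\le\frac{C\La}{n},\label{main1}\\
\PP(D^n_T\ge z)\le C\exp\Big\{-cn\min\Big(\frac{z^2}{\La},z\Big)\Big\},\qquad z>0.\label{main2}
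\end{gather}
In particular, both bounds hold for $\sup_{t\le T}|Y^n_0(t)-\sig^n_t|$, where $\sig^n$ is the free boundary with data $\mu^n_0$.
\end{theorem}

By \eqref{labound}, the bounds use only a lower bound on the mass near the leftmost particle. The rest of the configuration may have arbitrarily large gaps and arbitrarily large clusters.

We next let $n\to\iy$ along the integers and allow random initial configurations.

\begin{assumption}\label{ass}
The measures $\mu^n_0$ are supported in $\R_+$ and converge vaguely, in probability, to a deterministic, nonzero, locally finite measure $\mu_0$.
\end{assumption}

\begin{theorem}\label{th3}
Under Assumption \ref{ass}, the following are equivalent.

(i) For every $\alpha>0$, the sequence $\int e^{-\alpha x^2}d\mu^n_0$ is tight.

(ii) For every $t>0$, the sequence $\mu^n_t(-\iy,0]$ is tight.

(iii) For every $t>0$, the sequence $Y^n_0(t)$ is tight.

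\noindent
If they hold, then $\mu_0\in\calM$ and, with $\mu,\sig,\beta$ as above, the following hold.

(a) In probability, $\mu^n\to\mu$ in $C(\R_+,\calM_*)$, and $\beta^n\to\beta$ weakly on each $\R\times[0,T]$.

(b) For $0<t_0<T$,
\[
\sup_{t\in[t_0,T]}|Y^n_0(t)-\sig_t|=O_\PP(n^{-1/2}+\eta_n),\qquad \eta_n:=\int|U^{\mu^n_0}-U^{\mu_0}|e^{-x^2/4T}dx,
\]
and $\eta_n\to0$ in probability.

(c) $Y^n_0\to\sig$ in $C(\R_+,\R)$ in probability if and only if $x^n_0\to\sig_0$ in probability.
\end{theorem}

Thus (i) is necessary and sufficient both for the convergence of $\mu^n$ and for the convergence of $Y^n_0$ at positive times. It follows from Assumption 1.4 of \cite{AB}. The condition in (c) is automatic when $\sig_0=0$, as is the case in \cite[Theorem 1.9]{AB}.

\subsection{About the assumptions and the rate}

\begin{example}[Poisson initial condition]
Let $\mu_0\in\calM$ be any infinite measure on $\R_+$, and let the configuration be a Poisson process of intensity $n\mu_0$. Then Assumption \ref{ass} and (i) hold, and $x^n_0\to\sig_0$. Since $\Var U^{\mu^n_0}(x)=n^{-1}\int(x-y)_+^2\mu_0(dy)$, one has $\E\eta_n=O(n^{-1/2})$. So the rate in Theorem \ref{th3}(b) is $n^{-1/2}$.
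\end{example}

\begin{example}[Long times]
Take $n=1$ and any admissible infinite configuration with $x_k-x_0\le Ak$ for all $k$. By \eqref{labound}, $\La_T=O(\sqrt T)$ as $T\to\iy$. Hence the leftmost particle stays within $O(T^{1/4})$ of the free boundary throughout $[0,T]$, in mean square. This is the order found in equilibrium in \cite{DT}.
\end{example}

The next result shows that, up to constants, neither \eqref{main1} nor the Gaussian part of \eqref{main2} can be improved, whatever deterministic centering is used. It also shows that the order $n^{-1/2}$ is optimal for every limit profile. No optimality is claimed for \eqref{main2} in the range $z>\La$.

\begin{proposition}\label{sharp}
(a) Let $N\le n\sqrt T$ particles start at the origin, so that $\La=\sqrt T+nT/N$. Then, for all $b\in\R$ and $z>0$, with $G$ standard normal,
\[
\PP(|Y^n_0(T)-b|\ge z)\ge\PP\big(|G|\ge z\sqrt{2n/\La}\big).
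\]
(b) If the initial configurations are deterministic and satisfy Assumption \ref{ass} and (i), then $\liminf_n n\sup_{t\le T}\Var Y^n_0(t)>0$ for every $T>0$.
\end{proposition}

\subsection{Organization of the paper}

Section \ref{sec2} shows that $\xi^{\mu^n_t}$ is concentrated about its mean, uniformly in $r$. Section \ref{sec3} proves estimates for \eqref{OP} with absolute constants. In Section \ref{sec4} the mean is compared with the solution of \eqref{OP}. Section \ref{sec5} combines these results, using a chaining argument in time, to prove the main results.

\section{Concentration about the mean}\label{sec2}

In this section $N<\iy$, each particle has unit mass, and the initial configuration $\mathbf x$ is deterministic. For an ordered vector $y=(y_0,\dots,y_{N-1})$, write $\xi^y$ for the function associated with $\sum_i\delta_{y_i}$. Put $\zeta=\xi^{\mathbf x}$ and $\La_t=\sqrt t+\zeta(t)-\zeta(0)$. With $L_k(y)=y_0+\dots+y_{k-1}$,
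\begin{equation}\label{xiy}
\xi^y(r)=\min_{1\le k\le N}\frac{r+L_k(y)}k,\qquad
\frac1{\pl_r^+\xi^y(r)}=\#\Big\{0\le k<N:\sum_{j=1}^kj(y_j-y_{j-1})\le r\Big\}.
\end{equation}
Hence $\xi^y(r)$ is nondecreasing and concave in $(L_k(y))_k$. For $r'>r$, the difference $\xi^y(r')-\xi^y(r)$ is a nondecreasing function of the gaps $y_j-y_{j-1}$.

Let $f$ be a continuous path in $\R^N$ with $f(0)$ ordered. Call $\ell=(\ell_1,\dots,\ell_{N-1})$ {\it feasible} for $f$ if its components are continuous, nondecreasing and start from $0$, and the path $y_k=f_k+\ell_k-\ell_{k+1}$ stays ordered. Here $\ell_0=\ell_N=0$. There is a unique feasible $\ell^f$ such that each $\ell^f_k$ increases only when $y_{k-1}=y_k$. Write $\Gamma f$ for the corresponding $y$, so that $L_k(\Gamma f)=L_k(f)-\ell^f_k$. The map $\Gamma$ is Lipschitz in the uniform norm \cite[Section 2]{S19}.

Let $B$ be an $N$-dimensional BM and $e_0=(1,0,\dots,0)$. By \cite[Lemma 4]{PP}, the ranked Atlas model with drift $a\in\R$ has the law of $Y^a=\Gamma(\mathbf x+a\,t\,e_0+B)$. Put
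\[
\xi_a(r,t)=\xi^{Y^a(t)}(r),\qquad m_a(r,t)=\E\xi_a(r,t),
\]
and omit the subscript when $a=1$.

The following properties are known. Part (a) is the minimality property of \cite{Rei}, and part (c) is a case of \cite[Theorem 3.1]{S19}.

\begin{lemma}\label{sk}
Let $f,g$ be continuous paths with ordered initial values.

(a) $\ell^f\le\ell$ for every $\ell$ feasible for $f$. Consequently $L_k(\Gamma(f+g))\ge L_k(\Gamma f)+L_k(\Gamma g)$, and $L_k(\Gamma f)$ is concave in $f$.

(b) If $g(0)=0$ and $L_k(g)$ is nondecreasing in time for $1\le k\le N$, then $L_k(\Gamma(f+g))\ge L_k(\Gamma f)$ for all $k$.

(c) If each $g_k-g_{k-1}$ is nondecreasing in time, then the gaps of $\Gamma(f+g)$ are at least those of $\Gamma f$, and $\ell^{f+g}\le\ell^f$.
\end{lemma}

\begin{proof}
(a) A feasible $\ell$ satisfies $2\ell_k(t)\ge\sup_{s\le t}(\ell_{k-1}+\ell_{k+1}+f_{k-1}-f_k)_+(s)$, with equality for $\ell^f$. So $b_k=\sup_{s\le t}(\ell^f_k-\ell_k)_+(s)$ satisfies $2b_k\le b_{k-1}+b_{k+1}$ and $b_0=b_N=0$, which forces $b=0$. The consequences follow because $\ell^f+\ell^g$ is feasible for $f+g$ and $\Gamma$ is positively homogeneous.

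(b) The path $(\ell^f_k+L_k(g))_{1\le k<N}$ is feasible for $f+g$. Indeed, the resulting positions are those of $\Gamma f$, with the top one raised by $L_N(g)$. Now apply (a).
\end{proof}

It follows that $a\mapsto\xi_a(r,t)$ is concave and that
\begin{equation}\label{drift}
\xi_a(r,t)\le\xi_{a'}(r,t)\le\xi_a(r+(a'-a)t,t),\qquad a\le a'.
\end{equation}

\begin{lemma}\label{edge}
Let $a\ge1/2$, $r>0$ and $t\ge0$. There is a random variable $\Xi\ge0$ with $\E\Xi\le2$ and $\E e^{\Xi/4}\le2$ such that
\[
\xi_a(r,t)-\xi_a(0,t)\le\zeta(r+t/4)-\zeta(t/4)+\sqrt r\,(1+\Xi).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{sk}(c) we may take $a=1/2$. Let $k_*=\#\{i:x_i<\zeta(r+t/4)\}$ and $k=\min(k_*,\lceil\sqrt r\,\rceil)$. Let $\hat{\mathbf x}$ and $\hat B$ consist of the first $k$ coordinates of $\mathbf x$ and $B$, and put $\hat\zeta=\xi^{\hat{\mathbf x}}$. On $(0,r+t/4)$ we have $\zeta'\ge1/k_*$, and therefore
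\[
\hat\zeta'=\max(\zeta',1/k)\le\zeta'+r^{-1/2}.
\]
Also $\hat\zeta(r+t/4)=(r+t/4+L_k(\mathbf x))/k$.

Define the $k$-particle systems $\hat Y=\Gamma(\hat{\mathbf x}+\frac s2e_0+\hat B)$ and $\tilde Y=\Gamma(\frac s4e_0+\hat B)$, where $s$ is the time variable. The first $k$ coordinates of $Y^{1/2}$ are obtained by subtracting the nondecreasing path $\ell_k$ from the last coordinate of the input of $\hat Y$. By Lemma \ref{sk}(c), their gaps are at most those of $\hat Y$. Moreover, $\Gamma(\hat{\mathbf x}+\frac s4e_0)$ has coordinates $x_i\vee\hat\zeta(s/4)$. Hence Lemma \ref{sk}(a) gives $\hat Y_0(t)\ge\hat\zeta(t/4)+\tilde Y_0(t)$. Finally, $L_k(\hat Y(t))=L_k(\mathbf x)+t/4+L_k(\tilde Y(t))$. By \eqref{xiy},
\[
\xi_{1/2}(r,t)-\xi_{1/2}(0,t)\le\frac{r+L_k(\hat Y(t))}k-\hat Y_0(t)\le\hat\zeta(r+t/4)-\hat\zeta(t/4)+\sqrt r\,\Xi,
\]
where
\[
\sqrt r\,\Xi=\frac{L_k(\tilde Y(t))}{k}-\tilde Y_0(t)=\sum_{j=1}^{k-1}\Big(1-\frac jk\Big)(\tilde Y_j-\tilde Y_{j-1})(t).
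\]
The gaps of $\tilde Y$ start from zero, so by Lemma \ref{sk}(c) they are dominated by the stationary gaps. These are independent exponentials with rates $\half(1-j/k)$ \cite[Corollary 10]{PP}. Since $k-1\le\sqrt r$, either $\Xi=0$ or $\Xi$ is stochastically dominated by an average of exponentials of mean $2$. Jensen's inequality gives the bounds on $\Xi$.
\end{proof}

\begin{lemma}\label{resp}
If $a\ge3/4$ or $\La_t\le8$, then $|m_a(r,t)-m(r,t)|\le8\La_t|a-1|$.
\end{lemma}

\begin{proof}
By \eqref{drift}, concavity in $r$ and Lemma \ref{edge},
\[
m_{3/4}(r,t)-m_{1/2}(r,t)\le m_{1/2}(t/4,t)-m_{1/2}(0,t)\le2\La_t.
\]
So the nondecreasing concave function $a\mapsto m_a(r,t)$ has slope at most $8\La_t$ on $[3/4,\iy)$. Since $\pl_r\xi_a\le1$, \eqref{drift} also bounds the slope everywhere by $t\le\La_t^2$.
\end{proof}

The next lemma bounds fluctuations by the response to a change of drift.

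\begin{lemma}\label{gauss}
Let $F_a$ be the maximum, or the minimum, of finitely many variables $\xi_a(r_j,t_j)-c_j$, where the $c_j$ are constants. Then
\[
\log\E e^{\la F_1}\le\la\,\E F_{1+\la/2},\qquad\la\in\R.
\]
In particular,
\begin{equation}\label{expmom}
\E e^{\la(\xi(r,t)-m(r,t))}\le3\qquad\text{if }\la^2\La_t\le1/4.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Gamma$ is Lipschitz, it suffices to prove the first claim with $B$ replaced by its linear interpolation on a grid of mesh $\eps$. Write the increments as $\sqrt\eps\,G_i$, with $G_i\in\R^N$, so that $G=(G_i)$ is a standard Gaussian vector. Then $F_a=F(G+(a-1)b)$, where $F$ is Lipschitz and every block of $b$ equals $\sqrt\eps\,e_0$.

By Lemma \ref{sk}(b), $F$ does not decrease when a vector with nonnegative partial sums is added to $G_i$. Adding a multiple of $(1,\dots,1)$ only translates the system. Hence, almost everywhere,
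\begin{equation}\label{cone}
\nabla_{G_i}F=\sqrt\eps\,p,\qquad p_0\ge p_1\ge\dots\ge p_{N-1}\ge0,\qquad\sum_kp_k\le1.
\end{equation}
Thus $|p|^2\le p_0$, and so $|\nabla F|^2\le b\cdot\nabla F$. This says that $\tilde F(G)=F(G)-b\cdot G/2$ has Lipschitz constant at most $|b|/2$. The Cameron--Martin formula and the Gaussian concentration inequality give
\[
\E e^{\la F(G)}=e^{\la^2|b|^2/8}\,\E e^{\la\tilde F(G+\la b/2)}\le e^{\la^2|b|^2/4+\la\E\tilde F(G+\la b/2)}=e^{\la\E F(G+\la b/2)}.
\]
If $\la^2\La_t\le1/4$, then $|\la|\le1/2$ or $\La_t\le8$. By Lemma \ref{resp}, the left side of \eqref{expmom} is then at most $e^{4\la^2\La_t}\le3$.
\end{proof}

We now show that $\xi-m$ is a demimartingale in the reversed variable $r$, and apply the argument of Newman and Wright \cite{NW}.

\begin{lemma}\label{doob}
For $p\ge2$ there is $C_p$, depending only on $p$, such that
\[
\Big\|\sup_{r\ge0}|\xi(r,t)-m(r,t)|\Big\|_p\le4\|\xi(0,t)-m(0,t)\|_p\le C_p\sqrt{\La_t}.
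\]
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{expmom}. For the first, fix $0=r_0<\dots<r_J$ and put $S_j=\xi(r_j,t)-m(r_j,t)$. We claim that
\begin{equation}\label{demi}
\E[(S_j-S_{j+1})\psi(S_{j+1},\dots,S_J)]\ge0
\end{equation}
for every bounded Lipschitz $\psi$ that is nondecreasing in each variable.

Discretize as in the previous proof, and regard $F=\psi(S_{j+1},\dots,S_J)$ and $H=\xi(r_{j+1},t)-\xi(r_j,t)$ as functions of $G$. As in \eqref{cone}, each block of $\nabla F$ is a nonincreasing vector. By Lemma \ref{sk}(c), adding a nonincreasing vector to $G_i$ does not increase any gap, and hence does not increase $H$. So $\nabla F(g)\cdot\nabla H(g')\le0$ for almost all $g,g'$. With $G'$ an independent copy of $G$, the Gaussian covariance identity (see \cite{HP}) gives
\[
{\rm Cov}(F,H)=\int_0^1\E\big[\nabla F(G)\cdot\nabla H(sG+\sqrt{1-s^2}\,G')\big]ds\le0.
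\]
Since $S_j-S_{j+1}=\E H-H$, this proves \eqref{demi}.

For $z>0$ let $A_j=\{\max_{i\ge j}S_i>z\}$. Considering the largest index at which $S_i>z$ shows that
\[
z\one_{A_0}\le S_0\one_{A_0}-\sum_{j<J}(S_j-S_{j+1})\one_{A_{j+1}}.
\]
By approximation, \eqref{demi} applies to $\one_{A_{j+1}}$. Hence $z\PP(A_0)\le\E[S_0\one_{A_0}]$, and Doob's argument gives $\|(\max_jS_j)_+\|_p\le2\|S_0\|_p$. The sequence $-S$ also satisfies \eqref{demi}, as one sees by using $-\psi(-\,\cdot)$. Refining the grid $(r_j)$ completes the proof.
\end{proof}

\section{PDE estimates}\label{sec3}

In this section $\mu_0\in\calM$, $\zeta=\xi^{\mu_0}$ and $\La_t=\La_t(\mu_0)$. For a solution $U$, put $\sig_t=\sup\{x:U(x,t)=0\}$. We use the standard $L^p$, Krylov--Safonov and Schauder estimates for linear parabolic equations \cite{Lie}. The splitting scheme below is a version of those used in \cite[Section 4]{AB}.

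\begin{lemma}\label{basic}
(a) If $U$ and $U'$ are solutions to \eqref{OP}, with possibly different data, then $(U-U')_+$ is subcaloric and $(U-U')_+(\cdot,t)\le\calS_t[(U-U')_+(\cdot,0)]$.

(b) A solution exists. It is convex and nondecreasing in $x$, and for $s\le t$,
\begin{equation}\label{sand}
U(\cdot,s)-(t-s)\le\calS_{t-s}U(\cdot,s)-(t-s)\le U(\cdot,t)\le\calS_{t-s}U(\cdot,s).
\end{equation}

(c) $\sig_t\le\zeta(t)$. If $\ell>0$, $\sig_0\ge z+\ell$ and $U(z+\ell,s)\le\ell^2$ for all $s\le t$, then $\sig_s\ge z$ for all $s\le t$. In particular, $\sig$ is locally bounded and continuous at $0$.
\end{lemma}

\begin{proof}
(a) On the open set $\{U>U'\}$ we have $U>0$, so $\calL(U-U')\le0$ there. Hence $(U-U')_+$ is subcaloric. The growth condition allows the use of the maximum principle.

(b) Given $\eps>0$, let $U_0=U^{\mu_0}$ and $U_j=(\calS_\eps U_{j-1}-\eps)_+$. Put $U^\eps(\cdot,t)=\calS_{t-j\eps}U_j$ for $j\eps\le t<(j+1)\eps$. These functions are nonnegative, convex and nondecreasing in $x$. They are bounded by $\calS_tU_0$ and satisfy \eqref{sand} up to an error $\eps$. So a subsequence converges locally uniformly, as $\eps\to0$, to a continuous $U$ satisfying \eqref{sand}. Now
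\[
\calL U^\eps=-\sum_{j\ge1}\min(\calS_\eps U_{j-1},\eps)\,dx\,\delta_{j\eps}(dt).
\]
Hence $\calL U=-\chi$, where $0\le\chi\le1$ and $\chi=1$ on $\{U>0\}$. By $L^p$ estimates, $U\in W^{2,1}_{p,\rm loc}$ on $\{t>0\}$ for all $p<\iy$. Therefore $\chi=0$ a.e.\ on $\{U=0\}$.

(c) The first claim follows from \eqref{sand}. The function $U-(x-z)^2$ is caloric where $U>0$, and it is nonpositive on the parabolic boundary of $[z-\ell,z+\ell]\times[0,t]$. Hence $U(z,s)=0$ for $s\le t$. The lower bound on $\sig$ follows because $\calS_sU^{\mu_0}(x)\to0$ as $x\to-\iy$, uniformly in $s\le t$. Continuity at $0$ follows by taking $z=\sig_0-\ell$ and $t$ small.
\end{proof}

Let
\[
\Omega=\{(x,t):x>\sig_t,\ t>0\},\qquad v=\pl_xU,\qquad u=\pl_{xx}U,
\]
and let $\bar\xi(\cdot,t)$ be the inverse of $U(\cdot,t)$ on $[\sig_t,\iy)$. For $t>0$, the function $v$ is continuous and is positive exactly on $\Omega$. In $\Omega$, $U$ is smooth and $\calL v=0$. The next lemma is the source of the absolute constants.

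\begin{lemma}\label{barrier}
Let $g$ be continuous on $\R\times(0,T]$. Suppose that $g(x,t)\le t$, that $g\le0$ outside $\Omega$, and that $\calL g\le1$ in $\Omega$. Then
\[
g(x,T)\le6\La_T\,v(x,T)\qquad\text{whenever }U(x,T)\le T.
\]
\end{lemma}

\begin{proof}
Fix $x_*$ with $U(x_*,T)\le T$. We may assume that $0<v(x_*,T)<\sqrt T$, since otherwise the claim is immediate. Let $z=x_*\wedge\sig_0$. By \eqref{sand}, $U(x_*,t)\le2T$ for all $t\le T$. Hence $U(z,t)\le2T$ and
\[
x_*-z\le\zeta(2T)-\zeta(0)\le2(\zeta(T)-\zeta(0)).
\]
Define
\[
V=2\big((x-z)v-U\big)+6\sqrt T\,v-v^2.
\]
In $\Omega$ we have $\calL V=2-2u+u^2\ge1$. By convexity, $(x-z)v-U\ge-U(z,t)$. Therefore
\[
V\ge5\sqrt T\,v-2U(z,t)\qquad\text{where }v\le\sqrt T.
\]
Consider $g-V$ on the set $\{0<v<\sqrt T,\ 0<t\le T\}$. It is subcaloric, and it is nonpositive at boundary points where $v=0$ or $v=\sqrt T$. It is also bounded above by $t+2U(z,t)$, which tends to $0$ as $t\to0$. The maximum principle gives $g\le V$ on this set. Finally, $V(x_*,T)\le(2(x_*-z)+6\sqrt T)\,v(x_*,T)\le6\La_Tv(x_*,T)$.
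\end{proof}

We apply this to a time dilation of $U$, in the spirit of \cite{BC}.

\begin{lemma}\label{nondeg}
For $t>0$, one has $u\ge1$ wherever $0<v\le q_t:=t/(12\La_t)$. Moreover,
\begin{equation}\label{slope}
\pl_r\bar\xi(r,t)\le(2r)^{-1/2}+12\La_t/t.
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma>1$ let $g(x,t)=(U(x,t)-U(x,\gamma t))/(\gamma-1)$. By convexity,
\[
\calL[U(x,\gamma t)]=\gamma(\calL U)(x,\gamma t)+\half(\gamma-1)u(x,\gamma t)\ge-\gamma.
\]
Together with \eqref{sand}, this shows that $g$ satisfies the hypotheses of Lemma \ref{barrier}. Letting $\gamma\downarrow1$ gives $-t\pl_tU\le6\La_tv$ in $\Omega\cap\{U\le t\}$. Hence $u=2(1+\pl_tU)\ge2-v/q_t$ there.

Now let $x$ increase from $\sig_t$. As long as $v\le q_t$ and $U\le t$, we have $u\ge1$, and so $2U\le v^2\le q_t^2<t$. Thus $v$ reaches $q_t$ before $U$ reaches $t$. This proves the first claim, and it shows that $v\ge\min(\sqrt{2U},q_t)$ everywhere. Since $\pl_r\bar\xi=1/v$, \eqref{slope} follows.
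\end{proof}

\begin{proposition}\label{smooth}
The path $\sig$ is $C^\iy$ on $(0,\iy)$, the function $u$ is $C^\iy$ on $\{x\ge\sig_t,\,t>0\}$, and \eqref{STE} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(a), the functions $|U(x,t+h)-U(x,t)|/h$ are subcaloric. They are bounded in $L^1_{\rm loc}$ uniformly in small $h>0$, and hence locally uniformly bounded. So $\pl_tU$ and $u$ are locally bounded on $\{t>0\}$.

We use the Legendre transform, as in \cite{KN}. Let $t$ range over a compact interval $I\subset(0,\iy)$, and let $0<q<\min_Iq_t$. By Lemma \ref{nondeg}, the equation $v(x,t)=q$ has a unique solution $x(q,t)\in(\sig_t,\sig_t+q]$, which is smooth in $(q,t)$. The function $\tilde u(q,t)=u(x(q,t),t)$ lies between $1$ and a constant depending on $I$ and $\mu_0$. Put $P(q,t)=q\,x(q,t)-U(x(q,t),t)$. Then $P\to0$ uniformly as $q\to0$, and
\[
\pl_qP=x,\qquad\pl_{qq}P=1/\tilde u,\qquad\pl_tP=1-\tilde u/2.
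\]
The quotients $Q^h(q,t)=(P(q,t+h)-P(q,t))/h$ are uniformly bounded, vanish at $q=0$, and solve
\[
\pl_tQ^h=\half\tilde u(q,t)\,\tilde u(q,t+h)\,\pl_{qq}Q^h.
\]
By the Krylov--Safonov estimate, they are H\"older continuous locally up to $q=0$, uniformly in $h$. Hence so is $\tilde u$, and $\tilde u(0,t)=2$. Also $\pl_t\tilde u=\half\tilde u^2\pl_{qq}\tilde u$. Repeated use of the boundary Schauder estimates shows that $\tilde u$ is $C^\iy$ up to $q=0$.

Since $\pl_qx=1/\tilde u$, the same is true of $x(q,t)$. Thus $\sig_t=x(0,t)$ is smooth, and $(q,t)\mapsto(x,t)$ is a diffeomorphism up to the boundary. So $u$ is smooth up to the boundary, where it equals $2$. Differentiating $v(\sig_t,t)=0$ gives the last condition in \eqref{STE}.
\end{proof}

For a one-dimensional BM $B$, define
\[
w(x,t)=\E[\tau\wedge t],\qquad\tau=\inf\{s\in[0,t]:x+B_s\le\sig_{t-s}\}.
\]
Then $w$ is continuous and nondecreasing in $x$, and $0\le w\le t$. It vanishes outside $\Omega$, and $\calL w=1$ in $\Omega$.

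\begin{lemma}\label{wlem}
The function $w(\cdot,t)$ is $12\La_t$-Lipschitz, and $w\le12\La_t\sqrt U$.
\end{lemma}

\begin{proof}
By Lemma \ref{barrier}, $w\le6\La_tv$ where $U\le t$. Fix $0<t_0<t$. Since $u=2$ on the free boundary,
\[
\sup_{t_0\le s\le t}w(\sig_s+h,s)\le12\La_th+o(h)\qquad\text{as }h\downarrow0.
\]
Let $w_0(x,t)=\E[\tau\wedge(t-t_0)]$, so that $w-t_0\le w_0\le w$. The function $w_0(x+h,s)-w_0(x,s)$ is bounded and caloric in $\Omega\cap\{s>t_0\}$, and it vanishes at $s=t_0$. By the maximum principle, it is at most $12\La_th+o(h)$ at time $t$. So $w_0(\cdot,t)$ is $12\La_t$-Lipschitz. Letting $t_0\to0$ proves the first claim.

Where $U\le t$, we now have $\pl_x(w^2)\le144\La_t^2v$, and integration gives the second claim. Where $U>t$, use $w\le t\le\La_t\sqrt U$.
\end{proof}

\begin{lemma}\label{stab}
Let $U'$ be another solution, with free boundary $\sig'$, and let $t>0$. Let $\eta$ be the maximum of $(U-U')_+$ over the box $[\sig'_t-\sqrt t,\sig'_t+\sqrt t]\times[t/2,t]$. Then $\sig'_t-\sig_t\le80\La_t\eta/t$.
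\end{lemma}

\begin{proof}
Assume that $x_*:=\sig'_t>\sig_t$, and put $r=U(x_*,t)$, so that $0<r\le\eta$. The function
\[
(x,s)\mapsto\frac{2\eta}t\big[(x-x_*)^2+(t-s)+2w(x,s)\big]
\]
is nonnegative and is caloric in $\Omega$. It is at least $\eta$ on the parabolic boundary of the box. By the maximum principle, it dominates $U-U'$ in the part of the box that lies in $\Omega$. Hence $r\le4\eta\,w(x_*,t)/t\le48\La_t\eta\sqrt r/t$. By \eqref{slope},
\[
x_*-\sig_t\le\sqrt{2r}+12\La_tr/t\le(48\sqrt2+12)\La_t\eta/t.\qedhere
\]
\end{proof}

\section{Particle system asymptotics}\label{sec4}

We return to the setting of Section \ref{sec2}, with drift $1$, and write $X$ for the named particles. Let $U$ solve \eqref{OP} with $\mu_0=\sum_i\delta_{x_i}$. The goal of this section is the following estimate.

\begin{proposition}\label{bias}
For all $r\ge0$ and $T>0$, one has $|m(r,T)-\bar\xi(r,T)|\le C\sqrt{\La_T}$.
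\end{proposition}

The proof uses two functionals that compare the particle system with all translates of $U$ at once. They are modeled on Kru\v zkov's entropies \cite{Kru}. For $\la>0$, let
\[
\phi(h)=(e^{\la h}-1)_+/\la,\qquad\Psi(h)=\int_0^h\phi\le\phi(h)/\la.
\]
For $(y,t)$ in the closure $\bar\Omega$, define
\[
\theta^+(y,t)=\E\int_{U(y,t)}^\iy\phi(y-\xi(r,t))\,dr,\qquad
\theta^-(y,t)=\E\int_0^{U(y,t)}(\xi(r,t)-y)_+\,dr.
\]
Both vanish at $t=0$.

We first record a crude bound. By \eqref{xiy}, $\xi(r,t)-r/N$ lies between $\min_iX_i(t)$ and $\max_iX_i(t)$. By \eqref{sand}, $U(x,t)-Nx_+$ is bounded on $\R\times[0,T]$. Since $\sig$ is locally bounded, so is $\bar\xi(r,t)-r/N$, uniformly in $r$. Hence, for some finite $K=K(\mathbf x,T)$,
\begin{equation}\label{crude}
|\xi(r,t)-\bar\xi(r,t)|\le K+\max_i|W_i(t)|,\qquad r\ge0,\ t\le T.
\end{equation}

\begin{lemma}\label{ito}
The functions $\theta^\pm$ are continuous and bounded on $\bar\Omega\cap\{t\le T\}$. In $\Omega$,
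\[
\calL\theta^-\le\half,\qquad\calL\theta^+\le\half\E e^{\la(y-\xi(U(y,t),t))}.
\]
At $y=\sig_t$, $t>0$, one has $\theta^-=0$ and $\pl_y^+\theta^+\ge\la\theta^+$.
\end{lemma}

\begin{proof}
For $X\in\R^N$ and $r\ge0$, write $\xi$ for the value at $r$ of the function associated with $\sum_i\delta_{X_i}$. Let
\begin{align*}
F^+(X,y,r)&=\sum_i\Psi(y-\xi\vee X_i),\\
F^-(X,y,r)&=\frac12\sum_i\big[(\xi-y)_+^2-(\xi\wedge X_i-y)_+^2\big].
\end{align*}
A change of variables in the integrals defining $\theta^\pm$ shows that
\[
\theta^\pm(y,t)=f^\pm(y,U(y,t),t),\qquad f^\pm(y,r,t):=\E F^\pm(X(t),y,r).
\]
Continuity follows. So does boundedness, by \eqref{crude} and the identity $y=\bar\xi(U(y,t),t)$.

Let $r>0$ and $k=\#\{i:X_i<\xi\}\ge1$. Away from the set where some $X_i$ equals $\xi$, we have $\pl_{X_i}\xi=\one_{\{X_i<\xi\}}/k$ and $\pl_r\xi=1/k$. This gives
\begin{align*}
\pl_{X_i}F^+&=-\phi(y-\xi\vee X_i),&\pl_rF^+&=-\phi(y-\xi),\\
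\pl_{X_i}F^-&=(\xi-y)_+-(\xi\wedge X_i-y)_+,&\pl_rF^-&=(\xi-y)_+,
\end{align*}
and $\pl_yF^\pm=-\sum_i\pl_{X_i}F^\pm$. These derivatives are locally Lipschitz. If $i_*$ is the index of a lowest particle, then $X_{i_*}<\xi$, and so
\begin{equation}\label{push}
\pl_{X_{i_*}}F^\pm\le\pl_rF^\pm.
\end{equation}
Put
\[
g^+=\phi'(y-\xi),\quad A^+=\sum_{i:X_i>\xi}\phi'(y-X_i),\quad g^-=\one_{\{\xi>y\}},\quad A^-=-\#\{i:y<X_i<\xi\}.
\]
Differentiating again, and omitting the signs $\pm$, we get almost everywhere
\[
\Delta_XF=g+A,\qquad\pl_{yy}F=kg+A,\qquad\pl_{yr}F=-g,\qquad\pl_{rr}F=g/k.
\]

For fixed $y$ and $r>0$, these second derivatives are continuous outside a Lebesgue null set of $X$, and they grow at most exponentially. For $t>0$, $X(t)$ has a density by Girsanov's theorem. Hence $f$ is $C^2$ in $(y,r)$ for $r,t>0$. It\^o's formula, applied after mollifying $F$, gives $\pl_tf=\E[\half\Delta_XF+\pl_{X_{i_*}}F]$, which is continuous. Since $\calL U=-1$ in $\Omega$, the chain rule and \eqref{push} yield
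\begin{align*}
\calL\theta&=\pl_tf-\pl_rf-\half\big(\pl_{yy}f+2v\,\pl_{yr}f+v^2\pl_{rr}f\big)\\
&\le\half\E\Big[g\Big(1-\frac{(k-v)^2}k\Big)\Big]\le\half\E g.
\end{align*}
This proves the two differential inequalities.

At $y=\sig_t$ we have $U=v=0$. Hence $\theta^-=0$ and $\theta^+=\E\sum_i\Psi(y-X_i(t))$, while $\pl_y^+\theta^+=\E\sum_i\phi(y-X_i(t))$. The last claim follows from $\phi\ge\la\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bias}]
Write $\La=\La_T$. By continuity it suffices to consider $r>0$. Let $0<t\le T$. By concavity and Lemma \ref{edge},
\[
\pl_rm(r,t)\le\frac{m(r,t)-m(0,t)}{r}\le\frac{4\La}t+\frac3{\sqrt r}.
\]
In view of \eqref{slope}, both $\pl_rm$ and $\pl_r\bar\xi$ are at most $12(r^{-1/2}+\La/t)$. Given $h>0$, put
\[
\rho=h\min(\sqrt r+h,\ t/\La).
\]
Then $\sqrt{r+\rho}\le\sqrt r+h$, and so
\begin{equation}\label{incr}
m(r+\rho,t)-m(r,t)\le36h,\qquad\bar\xi(r+\rho,t)-\bar\xi(r,t)\le36h.
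\end{equation}

{\it Upper bound.} By Lemma \ref{ito} and the maximum principle, $\theta^-\le w/2$. Take $y=\bar\xi(r+\rho,t)$. Since $\xi$ is increasing in $r$, Lemma \ref{wlem} gives
\[
\rho\,(m(r,t)-y)\le\theta^-(y,t)\le\half\min\big(12\La(\sqrt r+h),\,t\big)\le6\La\rho/h.
\]
Thus $m(r,t)\le\bar\xi(r,t)+36h+6\La/h$. Now take $h=\sqrt\La$.

{\it Lower bound.} Take $h=6e^{18}\sqrt\La$ and $\la=1/h$. Let
\[
M=\sup_{r>0,\ 0<t\le T}e^{\la(\bar\xi(r,t)-m(r,t))},
\]
which is finite by \eqref{crude}. By Lemma \ref{ito} and \eqref{expmom}, $\calL\theta^+\le3M/2$ in $\Omega\cap\{t\le T\}$.

Let $\psi$ be either $w$ or the function $(y,t)\mapsto t$. Its Lipschitz constant in $y$ is at most $K_\psi$, where $K_\psi=12\La$ in the first case and $K_\psi=0$ in the second. The function $\theta^+-\frac32M\psi$ is bounded and subcaloric, and it vanishes at $t=0$. If its supremum over $\bar\Omega\cap\{t\le T\}$ is positive, it is therefore attained at a point $(\sig_s,s)$ with $s>0$. At that point,
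\[
\la\theta^+\le\pl_y^+\theta^+\le\tfrac32MK_\psi.
\]
In all cases, then, $\theta^+\le\frac32M(\psi+hK_\psi)$. With $y=\bar\xi(r,t)$, Lemma \ref{wlem} gives
\[
\theta^+(y,t)\le\tfrac32M\min\big(12\La(\sqrt r+h),\,t\big)\le18M\La\rho/h.
\]
On the other hand, Jensen's inequality and \eqref{incr} give
\[
\theta^+(y,t)\ge\rho\,\phi\big(y-m(r+\rho,t)\big)\ge\rho h\big(e^{\la(\bar\xi(r,t)-m(r,t))-36}-1\big).
\]
Combining the two bounds and taking the supremum,
\[
M\le e^{36}(1+18M\La/h^2)=e^{36}+M/2.
\]
So $M\le2e^{36}$, that is, $\bar\xi-m\le37h$.
\end{proof}

\section{Proof of main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{th1}]
Existence and uniqueness follow from Lemma \ref{basic}(a,b). By parts (b) and (c) of that lemma, $\mu_t=\pl_{xx}U(\cdot,t)$ belongs to $\calM$ and $U(\cdot,t)=U^{\mu_t}$. The semigroup property follows from uniqueness. The contraction property follows from \eqref{dshift}, Lemma \ref{basic}(a) and translation invariance. Part (b) follows from Lemma \ref{basic}(c) and Proposition \ref{smooth}.
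\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The processes $nX^n_i(t/n^2)$ form an Atlas model with drift $1$, and \eqref{OP} is invariant under $U\mapsto n^2U(x/n,t/n^2)$. This rescaling turns the horizon into $n^2T$ and multiplies both $D^n_T$ and $\La$ by $n$. So it suffices to treat $n=1$. Write $\nu_t=\mu^1_t$ and $D=D^1_T$. In the first three steps, $N<\iy$.

{\it Step 1: a fixed time.} By Lemma \ref{doob} and Proposition \ref{bias}, for every finite configuration,
\begin{equation}\label{fixed}
\|d(\nu_t,\Phi_t\nu_0)\|_8\le C\sqrt{\La_t(\nu_0)}.
\end{equation}

{\it Step 2: chaining.} For $s\le t$, let $J(s,t)=d(\nu_t,\Phi_{t-s}\nu_s)$. By Theorem \ref{th1}(a),
\[
J(s,t')\le J(s,t)+J(t,t'),\qquad s\le t\le t'.
\]
The Markov property and \eqref{fixed} give $\|J(s,t)\|_8^2\le C\|\La_{t-s}(\nu_s)\|_4$. Apply Lemma \ref{edge} at time $s$, with $r=t-s$. By the concavity of $\zeta$,
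\[
\|\La_{t-s}(\nu_s)\|_4\le C\sqrt{t-s}+4\big(\zeta(t/4)-\zeta(s/4)\big).
\]
Define the clock $\kappa(t)=t/T+(\zeta(t/4)-\zeta(0))/\La$. It is continuous and strictly increasing, and $\kappa(T)\le2$. The preceding bounds give
\[
\|J(s,t)\|_8\le C\sqrt\La\,(\kappa(t)-\kappa(s))^{1/4},\qquad s\le t\le T.
\]
Let $t^j_i=\kappa^{-1}(i2^{-j}\kappa(T))$ for $0\le i\le2^j$. Each interval from $0$ to a grid point is a union of intervals $[t^j_i,t^j_{i+1}]$, with at most one for each $j$. Moreover, $\xi(r,t)$ and $\bar\xi(r,t)$ are continuous in $t$. Hence $D\le\sum_j\max_iJ(t^j_i,t^j_{i+1})$, and
\begin{equation}\label{eight}
\|D\|_8\le C\sqrt\La\sum_{j\ge0}2^{j/8}2^{-j/4}\le C\sqrt\La.
\end{equation}
This proves \eqref{main1} for finite systems and, by scaling, for all $n>0$.

{\it Step 3: tails.} Let $a\in[3/4,5/4]$. Apply \eqref{main1} with $n=a$, for which the length parameter is at most $\frac54\La$. It shows that $\xi_a$ is within $C\sqrt\La$ of a deterministic function, in the norm $\E\sup_{r\ge0,t\le T}|\cdot|$. The same is then true with that function replaced by the mean $m_a$. By Lemma \ref{resp} and Proposition \ref{bias},
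\[
\E\sup_{r\ge0,\,t\le T}|\xi_a(r,t)-\bar\xi(r,t)|\le C\sqrt\La+8\La|a-1|.
\]
Let $0\le\la\le1/2$. Apply Lemma \ref{gauss} to the maximum of $\xi_a-\bar\xi$ over a finite set, with parameter $\la$, and to the minimum, with parameter $-\la$. Letting the finite sets increase to a dense set gives
\begin{equation}\label{mgf}
\E e^{\la D}\le2e^{C\la\sqrt\La+4\la^2\La}\le Ce^{5\la^2\La}.
\end{equation}
Markov's inequality with $\la=\min(1/2,z/(10\La))$ gives \eqref{main2}.

{\it Step 4: infinite systems.} Let $\PP_0$ be the law of independent BMs $X_i$ started at $x_i$. For $k\in\N\cup\{\iy\}$, let $\PP_k$ have density $\exp(Z_k-T/2)$ with respect to $\PP_0$, where
\[
Z_k=\sum_{i<k}\int_0^T\one_{\{X_i=\min_{j<k}X_j\}}dX_i.
\]
By Girsanov's theorem, under $\PP_k$ the first $k$ coordinates form an Atlas model on $[0,T]$; compare \cite[Section 3]{PP}. By admissibility and the Borel--Cantelli lemma, $\PP_0$-a.s.\ only finitely many particles visit any given left half-line during $[0,T]$. Hence $Z_k=Z_\iy$ for all large $k$. Likewise, for each $(r,t)$, the value $\xi(r,t)$ computed from the first $k$ particles equals that of the full system for large $k$.

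By Lemma \ref{basic}(a), the solutions of \eqref{OP} with truncated data increase to $U$. So their inverses decrease to $\bar\xi$, including at $r=0$. The lengths $\La$ of the truncated data also converge. Therefore $D\le\liminf_kD_k$, where $D_k$ is the deviation of the $k$-particle system. Fatou's lemma under $\PP_0$ extends \eqref{eight} and \eqref{mgf} to $N=\iy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $U^n$ and $\sig^n$ be the solution and the free boundary with data $\mu^n_0$. By Assumption \ref{ass}, $U^{\mu^n_0}\to U^{\mu_0}$ locally uniformly, and $\xi^{\mu^n_0}(r)\to\xi^{\mu_0}(r)$ for $r>0$, both in probability. Since $x^n_0\ge0$, the sequence $\La_T(\mu^n_0)$ is tight. Conditioning on the initial configuration and using \eqref{main1}, we obtain
\begin{equation}\label{Dn}
D^n_T=O_\PP(n^{-1/2}).
\end{equation}

Suppose that (ii) or (iii) holds, and fix $t,\eps>0$. We claim that there are $z$ and $K$ such that, for all large $n$,
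\[
\PP\big(U^n(z,t)-U^n(z-1,t)\le K\big)\ge1-\eps.
\]
Under (iii), $\sig^n_t$ is tight by \eqref{Dn}, so it suffices to take $z$ sufficiently negative. Under (ii), take $z=-1$. If $D^n_t\le1$, then by \eqref{dshift} the difference is at most $3\mu^n_t(-\iy,0]$. This proves the claim. On the event in the claim, \eqref{sand} gives
\[
K+t\ge\calS_tU^{\mu^n_0}(z)-\calS_tU^{\mu^n_0}(z-1)\ge\int\PP(y+B_t\le z-1)\,\mu^n_0(dy).
\]
The integrand is at least $c(z,t)e^{-y^2/t}$ for $y\ge0$, with $c(z,t)>0$. Since $t$ is arbitrary, (i) follows.

Now assume (i). We prove (a)--(c), which imply (ii) and (iii). Fatou's lemma gives $\mu_0\in\calM$. For $x\ge0$,
\[
U^{\mu^n_0}(x)\le xe^{\alpha x^2}\int e^{-\alpha y^2}d\mu^n_0.
\]
Hence $\eta_n\to0$ in probability. By Lemma \ref{basic}(a), $|U^n-U|\le\calS_t|U^{\mu^n_0}-U^{\mu_0}|$. It follows that, for every $R$, $U^n\to U$ uniformly on $(-\iy,R]\times[0,T]$, in probability. It also follows that
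\[
|U^n-U|\le C(R,t_0,T)\,\eta_n\qquad\text{on }(-\iy,R]\times[t_0/2,T].
\]
With probability tending to one, both $\sig^n$ and $\sig$ are at most $\xi^{\mu_0}(T)+1$ on $[0,T]$. Applying Lemma \ref{stab} in both directions bounds $\sup_{[t_0,T]}|\sig^n-\sig|$ by a constant times $\eta_n$ on that event. Together with \eqref{Dn}, this proves (b). The convergence of $\beta^n$ follows from (b).

By \eqref{dshift} and \eqref{Dn}, $U^{\mu^n_t}(x)\to U(x,t)$ uniformly on each $(-\iy,R]\times[0,T]$, in probability. Pass to a subsequence along which this holds almost surely, and let $t_n\to t$. By convexity, $\mu^n_{t_n}(-\iy,x]\to\mu_t(-\iy,x]$ for almost every $x$. The integrals over $(-\iy,R)$ also converge, so by Scheff\'e's lemma the convergence holds in $L^1(-\iy,R)$. This $L^1$ distance dominates $d_{*,R}$. The same argument shows that $t\mapsto\mu_t$ is continuous, and (a) follows.

In (c), necessity is clear. For sufficiency, let $\ell>0$. Choose $t_0$ such that $\xi^{\mu_0}(t_0)<\sig_0+\ell$ and $U(\sig_0-\ell,s)<\ell^2$ for $s\le t_0$. With probability tending to one, the same inequalities hold for $\mu^n_0$ and $U^n$, and $x^n_0\ge\sig_0-\ell$. Lemma \ref{basic}(c) then shows that both $\sig^n$ and $\sig$ lie in $[\sig_0-2\ell,\sig_0+\ell]$ on $[0,t_0]$. Now use (b) and \eqref{Dn}.
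\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) The center of mass at time $T$ is Gaussian with variance $T/N\ge\La/(2n)$. It is independent of the positions relative to it \cite[Lemma 7]{PP}. Condition on those positions, and note that among intervals of a given length, a Gaussian law gives the most mass to the centered one.

(b) Let $\tilde\mu^n$ be an independent copy of $\mu^n$, and put $d_t=d(\mu^n_t,\tilde\mu^n_t)$. By Lemma \ref{doob} and scaling,
\[
\|d_t\|_2\le8\,(\Var Y^n_0(t))^{1/2}.
\]
This extends to $N=\iy$ by Step 4 above. There $\PP_k\to\PP_\iy$ in total variation, and \eqref{eight} gives the uniform integrability needed for the variances to converge.

Choose $\varphi\in C^\iy_c(\R)$ with $\int_0^T\!\int(\varphi')^2d\mu_t\,dt>0$. By It\^o's formula,
\[
M^n_t=\int\varphi\,d(\mu^n_t-\mu^n_0)-\int_0^t\Big[\half\int\varphi''d\mu^n_s+\varphi'(Y^n_0(s))\Big]ds
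\]
is a continuous martingale with bracket $n^{-1}\int_0^t\!\int(\varphi')^2d\mu^n_s\,ds$. Let $\tilde M^n$ be its analogue for $\tilde\mu^n$. By Theorem \ref{th3}(a) and the martingale central limit theorem, $\sqrt n\,(M^n_T-\tilde M^n_T)$ has a nondegenerate Gaussian limit.

On the other hand, $\int\psi\,d\mu=\int\psi''U^\mu dx$ for $\psi\in C^\iy_c(\R)$. By \eqref{dshift} and convexity,
\[
|U^\mu(x)-U^\nu(x)|\le d(\mu,\nu)\,(\mu+\nu)(-\iy,x].
\]
Hence $|M^n_T-\tilde M^n_T|\le O_\PP(1)\big(d_T+\int_0^Td_s\,ds\big)$. If $n\sup_{t\le T}\Var Y^n_0(t)$ tended to $0$ along a subsequence, then $\sqrt n\,(M^n_T-\tilde M^n_T)$ would tend to $0$ in probability along it. This is a contradiction.
\end{proof}

\end{document}
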